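\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks
\begin{document}

\title{Axially symmetric solutions with linear growth of the one phase free boundary problem in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Wang and Wei found a catenoid type solution of the one phase problem in $\R^n$, $n\geq3$, which is asymptotic to $|x_n|$. We construct smooth axially symmetric solutions asymptotic to $c|x_n|$ for every $c\in(0,1)$. Their free boundaries contain infinitely many concentric rings. We also prove that in every dimension $n\geq 3$ exactly two smooth solutions, up to rigid motions and scaling, are asymptotic to the Alt--Caffarelli cone. Their existence was predicted by Liu, Wang and Wei. Together with the known uniqueness of the catenoid type solution, this leads to a classification: there are exactly four axially symmetric solutions with linear growth, connected positive phase, and a zero set with finitely many components.
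\end{abstract}

\section{Introduction and main results}

We study entire solutions of the one phase free boundary problem
\begin{equation}\label{free}
\left\{
\begin{array}{l}
\Delta u=0\text{ in }\Omega:=\{u>0\}\subset\R^n,\\
|\nabla u|=1\text{ on }\partial\Omega,
\end{array}
\right.
\end{equation}
in dimension $n\geq3$. A \emph{solution} always means a classical one: $u\geq0$ is continuous, $\partial\Omega$ is a nonempty smooth hypersurface with $\Omega$ locally on one side of it, and $u\in C^\infty(\overline\Omega)$. Solutions satisfy $|\nabla u|\leq1$, see \cite[Lemma 3.2]{CFFS}. Two solutions are \emph{equivalent} if they differ by a rigid motion and a scaling $u_R(X):=u(RX)/R$. A \emph{blow-down} of $u$ is a locally uniform limit of $u_{R_j}$ with $R_j\to\infty$. We write $X=(x_1,\dots,x_{n-1},z)$, $r=(x_1^2+\dots+x_{n-1}^2)^{1/2}$ and $m=n-2$. A function of $(r,z)$ is called axially symmetric.

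\medskip

The first examples are the half space solution $z^+$ and the singular cone of Alt and Caffarelli \cite{AC,CJK}. To describe the latter, note that $rF(z/r)$ is harmonic if and only if $(1+t^2)F''+m(F-tF')=0$. Let $F$ be the even solution of this equation with $F(0)=1$. Then
\begin{equation}\label{F}
F-tF'=(1+t^2)^{m/2},\qquad F'(t)=-m\int_0^t(1+s^2)^{m/2-1}ds .
\end{equation}
Thus $F$ is strictly concave and has two zeros $\pm\alpha_n$. Let $\Psi$ be the positive multiple of $rF(z/r)$ with $|\nabla\Psi|=1$ on $\{|z|=\alpha_nr\}$. The Alt--Caffarelli cone is $V:=\Psi^+$, extended by zero to the axis.

\medskip

In the plane, Hauswirth, H\'elein and Pacard \cite{HHP} discovered the hairpin solution, and Traizet \cite{T} classified the solutions of finite connectivity. For every $n\geq3$, Liu, Wang and Wei \cite{LWW} constructed an axially symmetric analogue $U_0$ of the hairpin, with zero set of the form $\{r\geq1,\ |z|\leq g(r)\}$. Fern\'andez-Real, Florit-Simon and Serra \cite{FFS} found its expansion at infinity (in particular its blow-down is $|z|$) and proved that solutions with two flat ends are axially symmetric. Very recently Liu, Wang, Wei and Yang \cite[Theorem 1.3]{LWWY} proved the following.

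\medskip
\noindent(U) \emph{If a solution depends on more than one variable, and $\Omega\setminus\overline{B_R}$ has at least two unbounded components for some $R$, then it is equivalent to $U_0$.}
\medskip

Our first result extends the existence theorem of \cite{LWW} from the asymptotic slope $1$ to all the positive slopes allowed by the gradient bound.

\begin{theorem}\label{rings}
Let $n\geq3$ and $0<c<1$. There are two solutions of \eqref{free} with the following properties.\newline
(I) $u$ is axially symmetric and even in $z$, $\Omega$ is connected, and $u_z>0$ in $\overline\Omega\cap\{z>0\}$.\newline
(II) $u_R\to c|z|$ locally uniformly as $R\to\infty$.\newline
(III) There are numbers $0\leq a_1<b_1<a_2<b_2<\dots$ tending to infinity such that
\[
\{u=0\}=\bigcup_{k\geq1}\{a_k\leq r\leq b_k,\ |z|\leq g(r)\},
\]
where $g\geq0$ vanishes exactly at the $b_k$ and at the positive $a_k$.\newline
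One of the two solutions has $a_1>0$, and the other has $a_1=0$.
\end{theorem}

These solutions are rotational counterparts of the periodic row of hollow vortices in the plane \cite{BSS}.

\medskip

The remark after Theorem 1 in the arXiv version of \cite{LWW} predicts two further solutions, asymptotic to $V$. We prove that they exist and that there are no others. No symmetry, stability or nondegeneracy is assumed in the uniqueness statement.

\begin{theorem}\label{cone}
Let $n\geq3$. Up to equivalence, exactly two solutions $U_1,U_2$ of \eqref{free} have $V$ as a blow-down. After a rigid motion and a scaling, they have the following properties.\newline
(I) They are axially symmetric and even in $z$. In $\overline\Omega$, $\partial_rU_i>0$ for $r>0$ and $\partial_zU_i<0$ for $z>0$.\newline
(II) $\{U_1>0\}=\{r>1,\ |z|<h_1(r)\}$ and $\{U_2>0\}=\{|z|<h_2(r)\}$, where the $h_i$ are increasing, $h_1(1)=0$ and $h_2(0)=1$.\newline
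(III) $U_i-V=O(|X|^{-\delta})$ at infinity, for some $\delta=\delta(n)>0$.
\end{theorem}

When $V$ minimizes the Alt--Caffarelli energy, as it does for $n=7$ \cite{DJ}, these solutions were constructed by De Silva, Jerison and Shahgholian \cite{DJS}, and their uniqueness among nondegenerate solutions was proved by Engelstein, Restrepo and Zhao \cite{ERZ}. Both results depend on minimality. They do not apply for $3\leq n\leq6$, where $V$ is unstable \cite{CJK}. Our proof is the same in all dimensions.

\medskip

The last result shows that no other behavior at infinity is possible.

\begin{theorem}\label{class}
Let $n\geq3$ and let $u$ be an axially symmetric solution with $\Omega$ connected. Then $u$ has a unique blow-down $u_\infty$, and exactly one of the following holds.\newline
(a) $u_\infty=(\pm z)^+$, and $u$ is a half space solution.\newline
(b) $u_\infty=V$, and $u$ is equivalent to $U_1$ or $U_2$.\newline
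(c) $u_\infty=|z|$, and $u$ is equivalent to $U_0$.\newline
(d) $u_\infty=c|z|$ with $0<c\leq1$, and $\{u=0\}$ has infinitely many components, all compact.\newline
(e) $u_\infty=0$.\newline
In particular, if $u$ is not $o(|X|)$ and $\{u=0\}$ has finitely many components, then $u$ is equivalent to $z^+$, $U_0$, $U_1$ or $U_2$.
\end{theorem}

\begin{remark}
Every blow-down in this list occurs, and neither hypothesis of the last sentence can be removed. Indeed, Theorem \ref{rings} gives case (d), while case (e) contains the exteriors of a ball, of a cylinder, and of the perturbed cylinders of \cite{MWW}. We do not classify the solutions within (d) and (e), and we do not know whether $c=1$ can occur in (d). Statement (U) is used only to identify $u$ in case (c). Theorems \ref{rings} and \ref{cone} are independent of it.
\end{remark}

The main difficulty in the constructions is that the solutions are unstable. By \cite[Corollary 1.4]{LWWY}, for $n\leq6$ they all have infinite Morse index. We therefore replace the mountain pass argument of \cite{LWW} by a fixed point argument, in which the value of the solution at one point is prescribed and a parameter in the boundary data is an unknown. A monotone Hamiltonian carries the slope $c$ from the distant boundary to the axis. The limit is smooth because its Weiss energy at a free boundary point is too small for a singularity.

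For uniqueness there is no foliation by dilations to compare with. We show instead that every nodal domain of the difference of two solutions reaches the plane of symmetry. After a suitable scaling, this contradicts the maximum principle.

\medskip

Section \ref{S2} deals with the regularized equation, and Section \ref{S3} with its singular limits. Theorem \ref{rings} is proved in Section \ref{S4}. In Section \ref{S5} we construct $U_1$ and $U_2$ and show that every solution asymptotic to $V$ is symmetric. Section \ref{S6} completes the proofs of Theorems \ref{cone} and \ref{class}.

\section{Monotone solutions of a regularized problem}\label{S2}

As in \cite{BCN,LWW}, we first replace \eqref{free} by a semilinear equation. Let $\beta(s)=6s(1-s)^2$ for $0\leq s\leq1$ and $\beta(s)=0$ for $s\geq1$. Set
\[
\Phi(s)=2\int_0^s\beta,\qquad f(s)=6s-\beta(s).
\]
Then $0\leq\beta\leq1$, $\Phi=1$ on $[1,\infty)$, and $f$ is nondecreasing with $0\leq f(s)\leq6s$. We consider
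\begin{equation}\label{semi}
\Delta w=\beta(w),\qquad w\geq0 .
\end{equation}
Since $0\leq\beta(w)\leq6w$, the Harnack inequality applies. Hence solutions in domains exhausting $\R^n$ which take a fixed value at a fixed point subconverge in $C^2_{loc}$ to an entire solution.

\begin{lemma}\label{lip}
There is $L=L(n)\geq1$ such that $|\nabla w|\leq L$ for all entire solutions of \eqref{semi}.
\end{lemma}

\begin{proof}
On $\{w\leq1\}$ this follows from the Harnack inequality and interior estimates. If this set is empty, $w$ is constant by Liouville's theorem. Otherwise let $X$ be at distance $d>0$ from it, and let $Y$ be a nearest point. The function $w-1$ is positive and harmonic in $B_d(X)$. The Harnack inequality and the Hopf barrier give $w(X)-1\leq Cd|\nabla w(Y)|\leq Cd$. Therefore $|\nabla w(X)|\leq C$.
\end{proof}

\begin{lemma}\label{fix}
Let $\mathcal K$ be a nonempty closed bounded convex subset of a Banach space. Let $T:\mathcal K\times[\tau_0,\tau_1]\to\mathcal K$ be continuous and compact, and let $\Lambda:\mathcal K\times[\tau_0,\tau_1]\to\R$ be continuous. Suppose that $\Lambda(w,\tau_0)<0$ whenever $T(w,\tau_0)=w$, and $\Lambda(w,\tau_1)>0$ whenever $T(w,\tau_1)=w$. Then $T(w,\tau)=w$ and $\Lambda(w,\tau)=0$ for some $(w,\tau)$.
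\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection of $\R$ onto $[\tau_0,\tau_1]$. By Schauder's theorem, the map $(w,\tau)\mapsto\big(T(w,\tau),\Pi(\tau-\Lambda(w,\tau))\big)$ has a fixed point. The sign conditions exclude $\tau=\tau_0$ and $\tau=\tau_1$. Hence $\Lambda(w,\tau)=0$.
\end{proof}

\subsection{Solutions with prescribed slope}

\begin{proposition}\label{slope}
Let $0<c<1$ and $\ell\geq4$, and let $(P,a)$ be either $(0,\ell)$ or $(\ell e_n,4)$. There is an entire solution $w$ of \eqref{semi}, axially symmetric, even in $z$ and nondecreasing in $|z|$, such that
\[
w(P)=a,\qquad\int_0^\infty\big(w_z(0,z)-c\big)^2dz\leq4\ell .
\]
\end{proposition}

\begin{proof}
Fix a smooth convex function $\gamma$ with $\gamma(s)=s^+$ for $|s|\geq1$, and put $\varrho(z)=\gamma(z)+\gamma(-z)$. For large $R$ let $Z=R^2$, $Q=\{r<R,\ 0<z<Z\}$ and
\[
g_\tau(z)=\gamma(c\varrho(z)+\tau),\qquad \tau_0:=2-cZ\leq\tau\leq\tau_1:=a+R^2+1 .
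\]
On $[0,Z]$ we have $0\leq g_\tau'\leq c$ and $\tau^+\leq g_\tau\leq cZ+\tau$, and $g_\tau=cz+\tau$ near $z=Z$. We impose the boundary conditions
\begin{equation}\label{bc}
w_z=0\text{ on }\{z=0\},\qquad w_z=c\text{ on }\{z=Z\},\qquad w=g_\tau\text{ on }\{r=R\}.
\end{equation}
The harmonic function
\[
\psi=\frac{cR\cos(x_1/R)\cosh(z/R)}{\cos1\,\sinh R}
\]
is positive in $Q$ and has $\psi_z=0$ on the bottom and $\psi_z\geq c$ on the top. Also $\psi(P)<1$ for large $R$.

Let $\mathcal K\subset C(\overline Q)$ consist of the axially symmetric functions which are nondecreasing in $z$ and satisfy $0\leq w\leq cZ+\tau_1+\psi$. Let $v=T(w,\tau)$ solve $-\Delta v+6v=f(w)$ with the conditions \eqref{bc}. Even reflection of $v$ across the bottom, and of $v-cz$ across the top, removes the corners. So $v$ is bounded in $W^{2,p}(Q)$ for all $p<\infty$, and $T$ is continuous and compact. The maximum principle gives $0\leq v\leq cZ+\tau_1+\psi$. Moreover $v_z$ is a weak supersolution of $-\Delta+6$ which is nonnegative on $\partial Q$, so $v_z\geq0$. Thus $v\in\mathcal K$.

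A fixed point $w$ of $T(\cdot,\tau)$ belongs to $C^2(\overline Q)$ and solves \eqref{semi}. If $\tau=\tau_0$, then $w\leq2+\psi$ because $w$ is subharmonic, so $w(P)<a$. If $\tau=\tau_1$, then $w-r^2\geq\tau_1-R^2$ because $w-r^2$ is superharmonic, so $w(P)>a$. Lemma \ref{fix} gives a solution with $w(P)=a$ for some $\tau$.

We now use a radial Hamiltonian, in the spirit of \cite{CS}:
\[
\mathcal H(r)=\int_0^Z\left[(w_z-c)^2-w_r^2+\Phi(w)-1\right]dz-2c\,w(r,0).
\]
By \eqref{bc},
\[
\int_0^Z2(w_z-c)w_{rz}\,dz=2c\,w_r(r,0)-2\int_0^Zw_{zz}w_r\,dz .
\]
Therefore
\[
\mathcal H'(r)=2\int_0^Zw_r\big(\beta(w)-w_{rr}-w_{zz}\big)dz=\frac{2m}{r}\int_0^Zw_r^2\,dz\geq0 .
\]
At $r=R$ the integrand of $\mathcal H$ is at most $c^2$. It is nonpositive where $c\varrho+\tau\leq-1$, since there $g_\tau=0$. It is also nonpositive where $z\geq1$ and $c\varrho+\tau\geq1$, since there $g'_\tau=c$. The remaining set has length at most $1+2/c$. Hence $\mathcal H(0)\leq\mathcal H(R)\leq3$, whatever the value of $\tau$.

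On the axis we have $w_r=0$, $w(0)\leq a$, and $\Phi(w)=1$ for $z\geq|P|$. It follows that
\[
\int_0^Z\big(w_z(0,z)-c\big)^2dz\leq3+2a+|P|\leq4\ell .
\]
We extend $w$ evenly in $z$ and let $R\to\infty$.
\end{proof}

\subsection{Solutions which decrease away from the horizontal plane}

\begin{proposition}\label{decr}
For each $P\in\R^n$ there is an entire solution $w$ of \eqref{semi} with $w(P)=1/2$ which is axially symmetric, even in $z$, nondecreasing in $r$ and nonincreasing in $|z|$. Moreover, with $c_0=c_0(n)>0$,
\begin{equation}\label{nd0}
\max_{\overline{B_\rho(X)}}w\geq c_0\rho\quad\text{if }w(X)>\tfrac14,\ \rho\geq4\sqrt n,\ \overline{B_\rho(X)}\subset\{z>0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q=\{r<R,\ |z|<R\}$ contain $P$, and let $g=\cos(\pi z/2R)$. Let $\mathcal K\subset C(\overline Q)$ consist of the functions with the stated symmetry and monotonicity and with $0\leq v\leq g$. For $\tau>0$ define $\tilde v=T(v,\tau)$ by
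\[
-\Delta\tilde v+6\tilde v=f(\tau v)/\tau\ \text{ in }Q,\qquad\tilde v=g\ \text{ on }\partial Q .
\]
Odd reflection across $z=\pm R$ gives $W^{2,p}$ bounds. By the maximum principle $v_0\leq\tilde v\leq g$, where $v_0=T(0,\tau)$ is positive in $Q$ and independent of $\tau$. These bounds show that $\partial_1\tilde v\geq0$ on the boundary of $Q\cap\{x_1>0\}$, and $-\tilde v_z\geq0$ on the boundary of $Q\cap\{z>0\}$. Both functions are weak supersolutions of $-\Delta+6$ in these sets, so $\tilde v\in\mathcal K$. Apply Lemma \ref{fix} with $\Lambda=\tau v(P)-\frac12$, $\tau_0=\frac14$ and $\tau_1=1/v_0(P)$. We obtain a solution $w=\tau v$ of \eqref{semi} in $Q$ with $w(P)=\frac12$.

Let $B=B_\rho(X)$ with $\overline B\subset Q\cap\{z>0\}$ and $\rho\geq4\sqrt n$. Denote by $s$ the distance to $X$, and set
\[
\bar w=\frac14+\frac1{4n}\big((s-\rho/2)^+\big)^2\quad\text{for }s\leq\rho/2+\sqrt n .
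\]
In this region $\frac14\leq\bar w\leq\frac12$ and $\Delta\bar w\leq\frac12\leq\beta(\bar w)$. For larger $s$, continue $\bar w$ in a $C^1$ way as a radial harmonic function. Then $\bar w$ is a $C^{1,1}$ supersolution of \eqref{semi}, and $\bar w\geq c_0\rho$ on $\partial B$.

Suppose that $w<c_0\rho$ on $\partial B$, and extend $w$ by zero for $z\geq R$. For $t\geq0$ the translate $w(\cdot+te_n)$ is smaller than $\bar w$ on $\partial B$, and for large $t$ it vanishes in $B$. As $t$ decreases, a first contact with $\bar w$ would occur inside $B$, at a point where the translate is positive and hence solves \eqref{semi}. The strong maximum principle excludes this. So $w(X)<\bar w(X)=\frac14$. This proves \eqref{nd0} for balls in $Q$, and we let $R\to\infty$.
\end{proof}

\section{Singular limits and regularity of the free boundary}\label{S3}

We describe the limits by pairs $(u,\chi)$, following Weiss \cite{W} and Kriventsov--Weiss \cite{KW}.

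\begin{definition}
A pair $(u,\chi)$ of functions on $\R^n$ is a weak solution if\newline
(i) $u\geq0$, $|\nabla u|\leq L$, and $u$ is harmonic in $\{u>0\}$;\newline
(ii) $\chi\in\{0,1\}$, $\chi=1$ a.e. in $\{u>0\}$, and $|D\chi|\leq2L\Delta u$ as measures;\newline
(iii) for every $\xi\in C_c^\infty(\R^n,\R^n)$,
\begin{equation}\label{var}
\int\left[(|\nabla u|^2+\chi)\operatorname{div}\xi-2\nabla u\cdot D\xi\,\nabla u\right]=0 .
\end{equation}
\end{definition}

Every solution of \eqref{free} is a weak solution, with $\chi=\mathbf 1_\Omega$. Identity \eqref{var} has the following two consequences.

\medskip
\noindent(J) \emph{$\chi$ is locally constant in the interior of $\{u=0\}$. If $u$ vanishes on a smooth hypersurface and is smooth up to it from each side, with $\chi$ constant on each side, then $|\nabla u|^2-\chi$ has the same trace on both sides.}

\begin{lemma}\label{compact}
Let $(u_j,\chi_j)$ be weak solutions. Alternatively, let $u_j=w_j(\ell_j\,\cdot)/\ell_j$ and $\chi_j=\Phi(\ell_ju_j)$, where $w_j$ are entire solutions of \eqref{semi} and $\ell_j\to\infty$. If $u_j(0)$ is bounded, then along a subsequence $u_j\to u$ in $C_{loc}\cap H^1_{loc}$ and $\chi_j\to\chi$ in $L^1_{loc}$, where $(u,\chi)$ is a weak solution.
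\end{lemma}

\begin{proof}
In the second case $\nabla\chi_j=2\Delta u_j\nabla u_j$. So in both cases \eqref{var} holds, $|\nabla u_j|\leq L$ and $|D\chi_j|\leq2L\Delta u_j$. The nonnegative measures $\Delta u_j$ have locally bounded mass. Thus a subsequence converges in $C_{loc}\times L^1_{loc}$. In the second case $\beta(\ell_ju_j)=\ell_j^{-1}\Delta u_j\to0$ in $L^1_{loc}$, which forces $\chi\in\{0,1\}$. Properties (i) and (ii) follow. For $\eta\in C_c^\infty$,
\[
\int\eta|\nabla u_j|^2=-\int u_j\nabla u_j\cdot\nabla\eta-\int\eta u_j\Delta u_j ,
\]
and the right hand side converges to the same expression for $u$. Hence $\nabla u_j\to\nabla u$ in $L^2_{loc}$, and (iii) follows.
\end{proof}

\begin{lemma}\label{density}
If $(u,\chi)$ is a weak solution and $X\in\operatorname{supp}\chi$, then $\int_{B_\rho(X)}\chi\geq c(n)\rho^n$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Let $y(\rho)>0$ be this integral. Since $|\nabla u|\leq L\chi$ a.e., we have $\Delta u(B_\rho(X))\leq Ly'(\rho)$ for a.e. $\rho$. By (ii), the perimeter of $\{\chi=1\}\cap B_\rho(X)$ is at most $(2L^2+1)y'$. The isoperimetric inequality gives $y^{1-1/n}\leq Cy'$, and we integrate.
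\end{proof}

Recall the monotonicity formula of Weiss \cite{W}, which is a consequence of (i) and \eqref{var}. The function
\[
W(X,\rho)=\rho^{-n}\int_{B_\rho(X)}(|\nabla u|^2+\chi)-\rho^{-n-1}\int_{\partial B_\rho(X)}u^2
\]
satisfies
\begin{equation}\label{weiss}
\partial_\rho W=2\rho^{-n-2}\int_{\partial B_\rho(X)}\big((Y-X)\cdot\nabla u(Y)-u(Y)\big)^2 .
\end{equation}
Hence blow-downs, and blow-ups at zeros of $u$, are weak solutions whose first component is homogeneous of degree one. For such a pair $W=\int_{B_1}\chi\leq\omega_n:=|B_1|$. In particular $W_\infty:=W(X,+\infty)$ is independent of $X$ and at most $\omega_n$.

\begin{lemma}\label{cones}
Let $(u,\chi)$ be a weak solution with $u$ homogeneous of degree one. Suppose that $u$ is axially symmetric, or depends on only two linear coordinates. Then $(u,\chi)$ is one of
\[
(0,0),\qquad\big((X\cdot e)^+,\mathbf 1_{\{X\cdot e>0\}}\big),\qquad(c|X\cdot e|,1),\qquad(V,\mathbf 1_{\{V>0\}}),
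\]
where $|e|=1$ and $c\geq0$. In the axially symmetric case one can take $e=\pm e_n$.
\end{lemma}

\begin{proof}
If $u$ depends on two coordinates, each component of $\{u>0\}$ is a half space on which $u$ is linear. Then (J) leaves only the first three pairs.

Let $u$ be axially symmetric, and put $t=z/r$. On a component of $\{u>0\}$ we have $u=r(pF(t)+qt)$ with constants $p,q$. Let $G(t)=F(t)/t$. By \eqref{F}, $G'=-(1+t^2)^{m/2}/t^2$, so $G(+\infty)=-\infty$ and $rF(z/r)$ is unbounded near the axis. Since $F$ is concave, there are two possibilities. Either $p=0$ and the component is a half space, or $p>0$ and the component is $\{-t_2<t<t_1\}$ with
\begin{equation}\label{G}
t_1,t_2>0,\qquad G(t_1)+G(t_2)=0 .
\end{equation}
If only half spaces occur, we conclude as before. A component of the second kind meets every other possible component, so it is the only one. On its boundary $|\nabla u|=pk(t_i)>0$, where $k(t)=(1+t^2)^{(m+1)/2}/t$. By (J), $\chi=0$ outside it and $pk(t_1)=pk(t_2)=1$. It remains to show that $t_1=t_2$, for then $q=0$ and $u=V$.

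The function $k$ decreases on $(0,t_*)$ and increases on $(t_*,\infty)$, where $t_*=m^{-1/2}$. Consider all pairs $t_1<t_*<t_2$ with the same value of $k$, and put $y_i=(1+t_i^2)^{1/2}$. In the variable $s=\frac12\log(1+t^2)$ we have $\frac{d}{ds}\log k=m-(e^{2s}-1)^{-1}$. This function is strictly concave and has mean zero on $[\log y_1,\log y_2]$. So it is positive at the midpoint, that is, $my_1y_2>m+1$. Consequently
\begin{align*}
\frac{d}{dk}\big(G(t_1)+G(t_2)\big)&=\frac{y_1}{m+1-my_1^2}-\frac{y_2}{my_2^2-m-1}\\
&=\frac{(y_1+y_2)(my_1y_2-m-1)}{(m+1-my_1^2)(my_2^2-m-1)}>0 .
\end{align*}
Thus $G(t_1)+G(t_2)>2G(t_*)$. By \eqref{F}, $F(t)>(1-mt^2)(1+t^2)^{m/2}$ for $t>0$, so $G(t_*)>0$. Hence \eqref{G} fails for all these pairs.
\end{proof}

\begin{proposition}\label{reg}
Let $(u,\chi)$ be a weak solution, where $u$ is axially symmetric, nonconstant, and not a vertical translate of $V$ or of any $c|z|$. Assume that either $V$ is a blow-down of $u$, or $u$ is even in $z$ and nondecreasing in $|z|$. Then $u$ is a solution of \eqref{free} and $\chi=\mathbf 1_\Omega$.
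\end{proposition}

\begin{proof}
By Liouville's theorem $\partial\{u>0\}\neq\emptyset$. Consider a blow-up at a point $X$ of this set. It is axially symmetric if $X$ is on the axis, and depends on two coordinates otherwise. So it is in the list of Lemma \ref{cones}. By Lemma \ref{density} it is not $(0,0)$.

If $W(X,0+)=W_\infty$, then $u(X+\cdot)$ is homogeneous by \eqref{weiss}, and so equals the blow-down of $u$. Now a blow-up $(c|Y\cdot e|,1)$ would give $W(X,0+)=\omega_n=W_\infty$. Then $u$ would be a translate of some $c|z|$, which is excluded. The blow-up $V$ can occur only on the axis. Under the first assumption it would give $u=V(\cdot-X)$ in the same way. Under the second, every blow-up is monotone in $z$ or nondecreasing in $|z|$, while $V$ is neither.

Thus every blow-up is a half space solution $(Y\cdot e)^+$. If $\varphi$ is smooth and $\varphi^+$ touches $u$ at $X$ from above (below), passing to a blow-up gives $|\nabla\varphi(X)|\geq1$ ($\leq1$). So $u$ is a viscosity solution. By Lemma \ref{density}, the rescalings eventually vanish on any compact subset of $\{Y\cdot e<0\}$. Hence, for every $\varepsilon>0$, some rescaling lies between $(Y\cdot e-\varepsilon)^+$ and $(Y\cdot e+\varepsilon)^+$ in $B_1$. For small $\varepsilon$, De Silva's theorem \cite{D} states that the positive phase of such a viscosity solution is the region above a $C^{1,\alpha}$ graph in $B_{1/2}$. By \cite{KN}, the graph is analytic and $u$ is analytic up to it. Finally (J) gives $\chi=0$ on each component of the interior of $\{u=0\}$.
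\end{proof}

\begin{remark}\label{smooth}
Suppose that solutions $u_j$ converge locally uniformly to $V$. By Lemmas \ref{compact}--\ref{cones}, the last argument applies near each point of $\partial\{V>0\}\setminus\{0\}$, with uniform estimates. So on compact subsets of $\R^n\setminus\{0\}$ the free boundaries converge smoothly, and the $u_j$ converge smoothly up to them. Since the estimates pass to limits, the same is true if each $u_j$ is only a locally uniform limit of solutions.
\end{remark}

\section{Asymptotic analysis of axially symmetric solutions and the proof of Theorem \ref{rings}}\label{S4}

\begin{proposition}\label{blow}
An axially symmetric solution has a unique blow-down. It is $(\pm z)^+$, $V$, or $c|z|$ with $0\leq c\leq1$.
\end{proposition}

\begin{proof}
By Lemma \ref{cones} all blow-downs are in this list. They form a connected set, because the curve $R\mapsto u_R$, $R\geq1$, is continuous and precompact. We may therefore assume that they all have the form $(c|z|,1)$.

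Write $v=u_R$, $\zeta=\mathbf 1_{\{v=0\}}$ and $S=X\cdot\nabla v-v$. Consider the following functions of $R$:
\[
H=\int_{\partial B_1}v^2,\qquad I=\int_{B_1}v_r^2,\qquad N=\int_{B_1}\zeta,\qquad E=\omega_n-W(0,R).
\]
The last three tend to zero, and we must show that $H$ converges. Using $\xi=ze_n$ with radial cutoffs in \eqref{var}, we get for a.e. $R$
\[
\int_{B_1}(|\nabla v|^2-\zeta-2v_z^2)=\int_{\partial B_1}\left[(|\nabla v|^2-\zeta)z^2-2zv_z\,X\cdot\nabla v\right].
\]
Add the identity $2\int_{B_1}|\nabla v|^2-H=\int_{\partial B_1}(2v\,X\cdot\nabla v-v^2)$. The result is
\[
2I-E=\int_{\partial B_1}(v_r^2-\zeta z^2-S^2).
\]
With a dot denoting $R\frac{d}{dR}$, we also have
\[
\dot H=2(N-E),\quad\dot I=\int_{\partial B_1}v_r^2-nI,\quad\dot N=\int_{\partial B_1}\zeta-nN,\quad\dot E=-2\int_{\partial B_1}S^2 .
\]
Therefore $M:=\frac12H-I-\frac12E+\frac1nN$ satisfies
\[
\dot M=(n-2)I+\int_{\partial B_1}\zeta\left(\frac1n-z^2\right).
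\]
Fix $\eta>0$. If $R$ is large and $M(R)\geq\eta$, then $v$ is close to some $c|z|$ with $c$ bounded away from zero. Then $\zeta=0$ on $\partial B_1\cap\{z^2\geq1/n\}$, and so $\dot M\geq0$. Hence either $M\to0$, or $M$ is eventually nondecreasing. In both cases $H$ converges.
\end{proof}

\begin{lemma}\label{dich}
Let $u$ be an axially symmetric solution with blow-down $c|z|$, $c>0$. Then either $\{u=0\}$ has infinitely many components, all compact, or $c=1$ and $\Omega\setminus\overline{B_R}$ has at least two unbounded components for some $R$.
\end{lemma}

\begin{proof}
If $\{u=0\}$ were compact, $\Delta u$ would have finite mass and the blow-down would be harmonic. So the first alternative holds unless $\{u=0\}$ has an unbounded component $K$.

In that case choose $R$ so that $K$ meets $B_R$ and $u>0$ on the axis outside $B_R$. In the half plane of $(r,z)$, the connected set $K$ joins $B_R$ to infinity. So it meets every path which joins the two half axes outside $\overline{B_R}$. Thus the half axes lie in different components $\Omega^\pm$ of $\Omega\setminus\overline{B_R}$. For each $\varepsilon>0$, $\Omega^\pm$ contains the distant part of $\{\pm z>\varepsilon|X|\}$. Hence $u\mathbf 1_{\Omega^+}$, which solves \eqref{free} outside $\overline{B_R}$, has the blow-down $cz^+$. The proof of Lemma \ref{compact} is local, so this limit satisfies \eqref{var} away from the origin with some $\chi\in\{0,1\}$. Now (J) gives $c=1$.
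\end{proof}

For any solution, let $\nu=\nabla u$ be the inner normal of $\Omega$. Differentiating $|\nabla u|^2=1$ along $\partial\Omega$ shows that $\varphi=\partial_eu$ satisfies, for every direction $e$,
\begin{equation}\label{jac}
\Delta\varphi=0\text{ in }\Omega,\qquad\varphi_\nu=u_{\nu\nu}\varphi\text{ on }\partial\Omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{rings}]
Apply Lemma \ref{compact} to the solutions of Proposition \ref{slope} with $\ell\to\infty$. We get a weak solution which is axially symmetric, even in $z$ and nondecreasing in $|z|$. Depending on the choice of $(P,a)$, either $u(0)=1$, or $u(e_n)=u(0)=0$. The Cauchy--Schwarz inequality gives
\[
|u(0,z)-u(0)-cz|\leq2\sqrt z\quad\text{for }z\geq0 .
\]
These properties exclude constants and the translates of $V$ and of any $c'|z|$. By Proposition \ref{reg}, $u$ is a solution. By Proposition \ref{blow} and the last estimate, its blow-down is $c|z|$. Since $c<1$, Lemma \ref{dich} shows that $\{u=0\}$ has infinitely many components, all compact.

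The set $\Omega\cap\{z>0\}$ is connected, since each of its points is joined vertically to the distant part of $\{z>r\}$. So $u_z>0$ there by the strong maximum principle. By \eqref{jac} and the Hopf lemma, $u_z>0$ also on $\partial\Omega\cap\{z>0\}$. On $\partial\Omega\cap\{z=0\}$ we have $|u_r|=1$. Thus $\{r:u(r,0)=0\}$ is a locally finite union of disjoint nondegenerate closed intervals. Over each of them the zero set has the form $|z|\leq g(r)$, with $g$ as in (III). These sets are the components of $\{u=0\}$, so the intervals are bounded and infinite in number. The two halves of $\Omega$ are joined through the gaps. Finally, $a_1>0$ exactly when $u(0)>0$.
\end{proof}

\section{Solutions asymptotic to the Alt--Caffarelli cone}\label{S5}

\subsection{Existence}

\begin{proposition}\label{exist}
There are axially symmetric solutions $U_1,U_2$, even in $z$ and with blow-down $V$, such that $U_1(0)=0<U_2(0)$. Their free boundaries contain $e_1$ and $e_n$ respectively.
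\end{proposition}

\begin{proof}
Let $P$ have coordinates $(r_0,z_0)$ with $z_0>0$. Apply Proposition \ref{decr} at the points $\ell P$, and Lemma \ref{compact} with $\ell\to\infty$. We get a weak solution with the symmetry and monotonicity stated in Proposition \ref{decr}. By monotonicity, $\chi\geq\Phi(\frac12)>0$ on $\{r>r_0,\ |z|<z_0\}$. Using also \eqref{nd0}, we obtain
\begin{equation}\label{nd}
\begin{gathered}
u(P)=0,\qquad P\in\operatorname{supp}\chi,\\
\max_{\overline{B_\rho(X)}}u\geq c_0\rho\quad\text{if }X\in\operatorname{supp}\chi,\ \overline{B_\rho(X)}\subset\{z>0\}.
\end{gathered}
\end{equation}
These properties pass to limits of weak solutions, the second one by Lemma \ref{density}. Hence we may also allow $z_0=0$.

A blow-down of $(u,\chi)$ is not $(0,0)$ by Lemma \ref{density}. It is not $(0,1)$, because it inherits the last property in \eqref{nd}. It is even in $z$ and nonincreasing in $|z|$. By Lemma \ref{cones}, it is $V$.

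Take $P=e_1$ or $P=e_n$. Then $u\neq V$, because $V(e_1)>0$ and $e_n\notin\overline{\{V>0\}}$. Evenness excludes the other vertical translates of $V$. By Proposition \ref{reg}, $u$ is a solution, and $P\in\partial\Omega$. If $P=e_1$, monotonicity gives $u(0)=0$. If $P=e_n$, symmetry and monotonicity give $\nabla u(P)=-e_n$, and so $u(0)>0$.
\end{proof}

\subsection{Behavior at infinity}

The linearization of \eqref{free} at $V$ is
\begin{equation}\label{jacV}
\Delta\varphi=0\text{ in }\{V>0\},\qquad\varphi_\nu=\Psi_{\nu\nu}\varphi\text{ on }\partial\{V>0\}\setminus\{0\}.
\end{equation}
Translations and rotations give $2n-1$ linearly independent solutions,
\begin{equation}\label{fields}
\Psi_z,\qquad\frac{x_i}{r}\Psi_r,\qquad\frac{x_i}{r}(z\Psi_r-r\Psi_z),\qquad i=1,\dots,n-1 .
\end{equation}
The spectrum of \eqref{jacV} is analyzed in \cite[Section 2.2]{ERZ}. We include a short proof of what we need.

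\begin{lemma}\label{liou}
There is $\delta=\delta(n)\in(0,1)$ such that every solution of \eqref{jacV} with $|\varphi|\leq C(|X|^{-\delta}+|X|^{1+\delta})$ is a linear combination of the functions \eqref{fields}.
\end{lemma}

\begin{proof}
Expand $\varphi$ in the eigenfunctions of the corresponding Robin problem on $\{V>0\}\cap\partial B_1$. The coefficient belonging to an eigenvalue $\lambda$ solves an Euler equation, whose exponents are the roots of $\gamma(\gamma+n-2)=\lambda$. If $\lambda<0$, both roots have negative real part. If $\lambda\geq0$, one root is at most $-1$ and the other is nonnegative. The spectrum is discrete. So for small $\delta$ the growth bound leaves only the nonnegative roots of the eigenvalues in $[0,n-1]$.

To find these eigenvalues we use spherical harmonics of degree $j$ on $\mathbb S^{n-2}$. For each $j$ we get a regular Sturm--Liouville problem in the latitude $\theta$, with potential $j(j+m-1)/\cos^2\theta$.

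For $j=0$, the function $\Psi_z$ has one zero, so the second eigenvalue is $0$. The third eigenfunction has two interior zeros. By Sturm comparison with the positive function $\Psi$, its eigenvalue exceeds $n-1$.

For $j=1$, the function $\Psi_r$ has no zero and $z\Psi_r-r\Psi_z$ has one. So the first two eigenvalues are $0$ and $n-1$.

For $j\geq2$, the potential exceeds that for $j=1$ by at least $m+2=n$. So all eigenvalues are at least $n$.
\end{proof}

The next proof adapts the improvement of flatness in annuli of \cite{FFS}. For a related result, see \cite[Theorem 1.1]{ERZ}.

\begin{proposition}\label{expan}
Let $u$ be a solution which has $V$ as a blow-down. Then, after a rigid motion, $u_R\to V$ as $R\to\infty$, and for some $R_0$
\begin{equation}\label{exp}
|u-\Psi|+|X|\,|\nabla(u-\Psi)|\leq C|X|^{-\delta}\quad\text{in }\Omega\setminus B_{R_0}.
\end{equation}
\end{proposition}

\begin{proof}
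Step 1. We prove the conclusion for any locally uniform limit $u$ of solutions, under the following assumption: for all $R\geq2^{k_0}$, $u_R$ is within $\varepsilon_0$ of a rotation of $V$ in $C(\overline{B_1})$. Here $\varepsilon_0=\varepsilon_0(n)$ is small. By Remark \ref{smooth}, $u$ is then smoothly close, after scaling, to a rotation of $V$ in each annulus $A_k=\{2^{k-1}\leq|X|\leq2^{k+1}\}$, $k\geq k_0$.

Let $\Psi_{a,p}$ be the copy of $\Psi$ with vertex $a$ and axis spanned by the unit vector $p$. Set
\[
\mathcal E_k=\min_{|a|\leq2^{k-3},\ |p|=1}\ \sup_{\Omega\cap A_k}|u-\Psi_{a,p}|,
\]
and let $(a_k,p_k)$ be a minimizer. Both $2^{-k}\mathcal E_k$ and $2^{-k}|a_k|$ are small when $\varepsilon_0$ is small. The functions \eqref{fields} are linearly independent on every open set. Comparing on $A_k\cap A_{k+1}$, and choosing the signs of the $p_k$, we therefore get
\begin{equation}\label{drift}
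|a_{k+1}-a_k|+2^k|p_{k+1}-p_k|\leq C(\mathcal E_k+\mathcal E_{k+1}).
\end{equation}
For $\Psi'=\Psi_{a_k,p_k}$, the difference $\varphi=u-\Psi'$ is harmonic in $\Omega\cap A_k$. On $\partial\Omega$ it satisfies the linear oblique condition
\begin{equation}\label{obl}
(\nabla u+\nabla\Psi')\cdot\nabla\varphi+b\varphi=0,\qquad b=\frac{1-|\nabla\Psi'|^2}{\Psi'} .
\end{equation}
The function $b$ is smooth near $\{\Psi'=0\}\cap A_k$, and equals $-2\Psi'_{\nu\nu}$ on this set.

Put $\mu_j=\max\{2^{(1+\delta)j},2^{-\delta j}\}$. We claim that, for some $J$ and all small $\varepsilon_0$,
\begin{equation}\label{claim}
\mathcal E_k\leq\frac12\max_{|j|\leq J}\frac{\mathcal E_{k+j}}{\mu_j}\quad\text{for }k\geq k_0+J .
\end{equation}
Otherwise there are counterexamples with $J\to\infty$ and $\varepsilon_0\to0$. After scaling and rotating, $k=0$, $p_0=e_n$, and the functions converge to $V$. We have $\mathcal E_j<2\mu_j\mathcal E_0$ for $|j|\leq J$. Summing \eqref{drift} gives $|a_j-a_0|+2^j|p_j-p_0|\leq C\mu_j\mathcal E_0$. So for each fixed $j$ we eventually have $|u-\Psi_{a_0,p_0}|\leq C\mu_j\mathcal E_0$ in $\Omega\cap A_j$, with $C$ independent of $j$. By \eqref{obl} and Schauder estimates, $(u-\Psi_{a_0,p_0})/\mathcal E_0$ subconverges, smoothly up to the boundary away from the origin, to a solution of \eqref{jacV} with the growth of Lemma \ref{liou}. By that lemma, the limit is a derivative of the family $\Psi_{a,p}$ at $(0,e_n)$. Moving $(a_0,p_0)$ by $\mathcal E_0$ times the corresponding vector gives a competitor with error $o(\mathcal E_0)$ in $A_0$. This contradiction proves \eqref{claim}.

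For $\eta>0$ let $d_k=K2^{-\delta k}+\eta2^{(1+\delta)k}$, where $K$ is chosen so that $\mathcal E_k\leq K2^{-\delta k}$ for $k_0\leq k<k_0+J$. Then $d_{k+j}\leq\mu_jd_k$ and $\mathcal E_k/d_k\to0$. By \eqref{claim}, this ratio cannot attain a positive maximum at any $k\geq k_0+J$. So $\mathcal E_k\leq d_k$, and letting $\eta\to0$ gives $\mathcal E_k\leq K2^{-\delta k}$. By \eqref{drift}, $(a_k,p_k)$ has a limit $(a,p)$, with $|a_k-a|+2^k|p_k-p|\leq C2^{-\delta k}$. We move $(a,p)$ to $(0,e_n)$. Then \eqref{exp} follows, the gradient bound by \eqref{obl} and Schauder estimates.

Step 2. Now let $u$ be as in the statement. Suppose that a blow-down of $u$ is within $\varepsilon_0$ of a rotation of $V$. It is homogeneous, so Step 1 applies to it and shows that it is a rotation of $V$. Hence the rotations of $V$ form a nonempty, open and closed subset of the connected set of blow-downs. So all blow-downs are rotations of $V$, and Step 1 applies to $u$.
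\end{proof}

\subsection{Symmetry}

We shall use the following touching principle.

\medskip
\noindent(T) \emph{Let $u,v$ be solutions with connected positive phases. If $v\leq u$ near a point $X\in\overline{\{v>0\}}$ and $v(X)=u(X)$, then $u\equiv v$.}
\medskip

\noindent Indeed, by the strong maximum principle or the Hopf lemma, and by analyticity, $u=v$ on a component of $\{u>0\}\cap\{v>0\}$. Both functions vanish on its boundary, so it is the whole positive phase of each.

\begin{proposition}\label{sym}
Let $u$ be a solution which satisfies the conclusion of Proposition \ref{expan}. Then $\Omega$ is connected, and $u$ has property (I) of Theorem \ref{cone}.
\end{proposition}

\begin{proof}
By Remark \ref{smooth}, outside a large ball $\Omega$ is the connected region between two graphs over the plane $z=0$. By the maximum principle, $\Omega$ has no bounded component. So $\Omega$ is connected.

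We use moving planes as in \cite{S,FFS}. Let $e=\pm e_n$ and $\sigma=-1$, or let $e\perp e_n$ be a unit vector and $\sigma=1$. Let $X^\lambda$ be the reflection of $X$ in the plane $\Pi_\lambda=\{X\cdot e=\lambda\}$. We show that for all $\lambda>0$,
\begin{equation}\label{mp}
\sigma\big(u(X)-u(X^\lambda)\big)\geq0\quad\text{if }X\cdot e>\lambda .
\end{equation}

Step 1. For each $\lambda_0>0$ there is $R$ such that \eqref{mp} holds whenever $\lambda\geq\lambda_0$ and $|X|\geq R$.

Let $\tilde\Psi=V$ in $\{V>0\}$, and $\tilde\Psi=(\alpha_nr-|z|)/\sqrt{1+\alpha_n^2}$ elsewhere. This function is homogeneous, Lipschitz, and $C^{1,1}$ across $\partial\{V>0\}\setminus\{0\}$. It is symmetric in $\Pi_0$. By \eqref{F}, $\sigma\partial_e\tilde\Psi\geq c_1X\cdot e/|X|$ for $X\cdot e>0$, with $c_1>0$. Since $|X|^2-|X^\lambda|^2=2\lambda|X-X^\lambda|$, integration gives
\begin{equation}\label{gap}
\sigma\big(\tilde\Psi(X)-\tilde\Psi(X^\lambda)\big)\geq c_1(|X|-|X^\lambda|)\geq c_1\lambda\frac{|X-X^\lambda|}{|X|} .
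\end{equation}
The difference $\varphi=u-\tilde\Psi$ obeys the bounds \eqref{exp}. Extend it from $\overline\Omega$ to a Lipschitz function on $\R^n$ with the same decay, using a dyadic partition of unity. In the distant part of $\R^n\setminus\Omega$, the sum $\tilde\Psi+\varphi$ is negative near the axis and decreasing in $|z|$, hence nonpositive. After changing the extension in a compact set, we have $u=(\tilde\Psi+\varphi)^+$ everywhere.

If $|X^\lambda|\leq|X|/2$, the middle term of \eqref{gap} exceeds $2\sup|\varphi|$ for large $|X|$. Otherwise $|\varphi(X)-\varphi(X^\lambda)|\leq C|X-X^\lambda||X|^{-1-\delta}$, which is less than the last term for large $|X|$. So $\tilde\Psi+\varphi$ satisfies \eqref{mp} strictly for $|X|\geq R$. This proves Step 1. It also shows that $u$ is not symmetric in any $\Pi_\lambda$ with $\lambda>0$.

Step 2. Suppose that \eqref{mp} holds for some $\lambda>0$. Let $D$ be the positive phase, in $\{X\cdot e>\lambda\}$, of the smaller of the functions $u(X)$ and $u(X^\lambda)$. By (T), the inequality \eqref{mp} is strict in $\overline D\setminus\Pi_\lambda$. We claim that
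\begin{equation}\label{strict}
\sigma u_e>0\quad\text{on }\overline\Omega\cap\Pi_\lambda .
\end{equation}
In $\Omega$ this is the Hopf lemma. Suppose that $u_e(X)=0$ at some $X\in\partial\Omega\cap\Pi_\lambda$. Then $\partial\Omega$ is orthogonal to $\Pi_\lambda$ at $X$. The left hand side $d$ of \eqref{mp} is positive and harmonic in $D$, and smooth up to $X$. Its gradient vanishes at $X$. Its second derivatives at $X$ vanish by oddness, except possibly $d_{e\xi}=2\sigma u_{e\xi}$ with $\xi\perp e$. Now $u_{e\nu}(X)=0$ by \eqref{jac}. If $\xi$ is tangent to $\partial\Omega\cap\Pi_\lambda$, then $u_{e\xi}(X)=0$, because $\sigma u_e\geq0$ on this set. So $d$ vanishes to second order at $X$, contrary to Serrin's corner lemma \cite[Lemma 1]{S}.

Step 3. By Step 1, \eqref{mp} holds for all large $\lambda$. The set of $\lambda>0$ for which it holds is closed in $(0,\infty)$. It is also open. Otherwise \eqref{mp} holds for some $\lambda>0$ and fails at points $X_j$ for $\lambda_j\to\lambda$. By Step 1, a subsequence of $X_j$ converges to some $X\in\overline D$. By Step 2, $X\in\overline\Omega\cap\Pi_\lambda$. By \eqref{strict}, $\sigma u$ is nondecreasing in the direction $e$ near $X$, which is a contradiction.

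So \eqref{mp} and \eqref{strict} hold for all $\lambda>0$. Letting $\lambda\to0$ for both $e$ and $-e$ gives the symmetry, and \eqref{strict} gives the monotonicity.
\end{proof}

\section{The proof of Theorems \ref{cone} and \ref{class}}\label{S6}

Call a solution \emph{centered} if it satisfies the conclusion of Proposition \ref{expan}. This property is preserved by scaling. By Proposition \ref{sym} and \eqref{exp}, a centered solution satisfies
\begin{equation}\label{shape}
\Omega=\{|z|<h_u(r)\},\qquad h_u(r)-\alpha_nr\to0,\qquad u-V=O(|X|^{-\delta}),
\end{equation}
where $h_u\geq0$ is continuous, and strictly increasing where it is positive. By symmetry, the origin is not on $\partial\Omega$. So there are two types. In the \emph{first type} $u(0)=0$, and $h_u$ vanishes exactly on an interval $[0,r_0]$ with $r_0>0$. In the \emph{second type} $u(0)>0$ and $h_u>0$.

\begin{lemma}\label{nodal}
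If $u$ and $v$ are centered solutions, then every component of $\{v>u\}$ meets the plane $z=0$.
\end{lemma}

\begin{proof}
Suppose that a component $D$ does not. By evenness we may assume $D\subset\{z>0\}$. For $s>0$ let $v^s=v(\cdot+se_n)$, so that $v^s\leq v$ in $\overline D$. Set
\[
K_s=\overline D\cap\overline{\{v^s>0\}}\cap\{u=0\}.
\]
If $K_s$ is empty, then $v^s\leq u$ in $D$. Indeed, in the open set $D\cap\{v^s>u\}$ both functions are then positive, so $v^s-u$ is harmonic there. It vanishes on the boundary of this set, since $v^s\leq v=u$ on $\partial D$. It is at most $v-u$, which tends to zero at infinity. By the maximum principle the set is empty.

Since $v>u$ in $D$, it follows that $K_s\neq\emptyset$ for some $s>0$. On $K_s$ we have $h_u(r)\leq z\leq h_v(r)-s$. By \eqref{shape}, $K_s$ is empty for large $s$, and uniformly bounded for $s$ bounded away from zero. Hence there is a largest $s$ with $K_s\neq\emptyset$. By continuity, $v^s\leq u$ in $D$ for this $s$.

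Let $X\in K_s$. At this point $0\leq z<h_v(r)$, so $v(X)>0=u(X)$. Therefore $X\in D$, and (T) gives $v^s\equiv u$. This is impossible, because $u$ is even in $z$ and $v^s$ is not.
\end{proof}

The final step traps a nodal domain inside a Jordan curve in the $(r,z)$ plane. A planar argument of this kind is used for nonlocal equations in \cite{FLS}.

\medskip
\begin{proof}[Proof of Theorem \ref{cone}]
By Proposition \ref{expan}, every solution with blow-down $V$ is centered after a rigid motion. The solutions of Proposition \ref{exist} are already centered, because of their symmetries, and they are of the first and second type respectively. In view of Proposition \ref{sym} and \eqref{shape}, it remains to show that two centered solutions $u,v$ of the same type agree up to scaling.

For the first type, scale both so that $r_0=1$, and let $P=(1,0)$ in the $(r,z)$ plane. For the second type, scale them so that $u(0)=v(0)$, and let $P=(0,0)$. Let $\Gamma$ be the open half line of $\{z=0\}$ to the right of $P$, and put $d=u-v$. In both cases $u,v>0$ on $\Gamma$, and $d=0$ on the rest of $\{z=0,\ r\geq0\}$. Suppose that $d\not\equiv0$.

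We claim that, after interchanging $u$ and $v$ if necessary, $d>0$ on $\Gamma$ near $P$, while $d<0$ on a short open segment from $P$ into $\{r>0,\ z>0\}$.

For the second type, the leading term of $d$ at the origin is an axially symmetric harmonic polynomial of positive degree, even in $z$. It changes sign. It does not vanish on $\Gamma$, since otherwise its Cauchy data on $z=0$ would be zero. This proves the claim.

For the first type, $u$ and $v$ extend analytically across their free boundaries near $P$ by \cite{KN}. The difference of the extensions is not identically zero, by (T). It is even in $z$, solves $d_{rr}+d_{zz}+md_r/r=0$, and vanishes at $P$ together with its gradient. So in polar coordinates $(\rho,\theta)$ about $P$, its leading term is a nonzero multiple of $\rho^k\cos k\theta$ with $k\geq2$. This has opposite signs on the rays $\theta=0$ and $\theta=3\pi/(4k)<\pi/2$. Near $P$ both rays lie in both positive phases. The claim follows.

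By Lemma \ref{nodal}, the segment can be continued within $\{d<0\}$ until it first reaches $z=0$, necessarily at a point $P'\in\Gamma$. We obtain a simple arc from $P$ to $P'$ which lies in $\{r>0,\ z>0\}$ except for its endpoints, and on which $d<0$ except at $P$. Together with its mirror image in $z=0$, it bounds a Jordan domain $O$. The intersection of $O$ with $z=0$ is the open segment $PP'$.

We have $v>0$ in $O$. Indeed, a zero of $v$ in $O$ is not on $PP'$. By monotonicity, $v$ would vanish on the vertical ray leading from this zero away from $z=0$. Then $d\geq0$ on the ray. But the ray meets $\partial O\setminus\{P\}$, where $d<0$.

Consequently $u$ and $v$ are both positive in $O\cap\{d>0\}$, and this set is nonempty by the claim. In the bounded open subset of $\R^n$ which it generates by rotation, $d$ is positive and harmonic, with zero boundary values. This contradicts the maximum principle. Hence $u\equiv v$.
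\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The blow-down is unique and in the stated list by Proposition \ref{blow}. If $u_\infty=(\pm z)^+$, then $W(X,0+)=\omega_n/2=W_\infty$ at any $X\in\partial\Omega$. By \eqref{weiss}, $u(X+\cdot)$ is homogeneous, and so equals $u_\infty$. If $u_\infty=V$, Theorem \ref{cone} gives (b).

Let $u_\infty=c|z|$ with $c>0$. By Lemma \ref{dich}, either (d) holds, or $c=1$ and $\Omega\setminus\overline{B_R}$ has two unbounded components. A solution of one variable with connected positive phase is a half space solution, so $u$ depends on more than one variable. In the latter case (U) therefore gives (c). Finally, (c) and (d) exclude each other because the zero set of $U_0$ is connected.
\end{proof}

\end{document}
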